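\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\des}{des}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A flow for the two-sided Coxeter complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen proved that the two-sided Coxeter complex of a Coxeter system $(W,S)$ of rank $n$ is a shellable boolean complex, that it is contractible for infinite $W$, and that for finite $W$ it is a sphere whose refined $h$-polynomial counts left and right descents. We give a short, elementary proof of the whole theorem. The topology comes from one rule of motion on the cone over the complex: descent coordinates decrease and ascent coordinates increase, all at unit speed. This rule gives an explicit contraction in the infinite case and an explicit homeomorphism onto the unit sphere of $\R^{2n}$ in the finite case. No subdivision and no theorem on the topology of shellable complexes is needed.
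\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system, and write $W_J$ for the subgroup generated by $J\subseteq S$. Under reverse inclusion, the cosets $wW_J$ are the faces of the \emph{Coxeter complex} $\Sigma$. This complex is shellable, and it is a sphere or is contractible according as $W$ is finite or infinite. See Bj\"orner \cite{Bjorner2}, and see the books \cite{AB,BjB} for general background.

Petersen \cite{Petersen} studied a complex $\Xi$ in which double cosets $W_IwW_J$ take the place of cosets. (We recall the definition in Section \ref{sec:defn}.) The purpose of this note is to give a simpler proof of his main result, which reads as follows.

\begin{thm}[Petersen \cite{Petersen}]\label{thm:main}
Let $(W,S)$ be a Coxeter system of finite rank $n$.
\begin{enumerate}
\item $\Xi$ is a boolean complex, it is balanced, and its dimension is $2n-1$.
\item $\Xi$ has one facet for each element of $W$, and it contains $\Sigma$ as a relative subcomplex.
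\item $\Xi$ is shelled by every linear extension of the two-sided weak order.
\item For infinite $W$, the geometric realization $|\Xi|$ is contractible.
\item For finite $W$,
\begin{enumerate}
\item $|\Xi|$ is homeomorphic to a sphere, and
\item the $h$-polynomial, refined by left and right colors, is
\[
 h(\Xi;x,y)=\sum_{w\in W}x^{\des_L(w)}y^{\des_R(w)},
\]
where $\des_L$ and $\des_R$ count left and right descents.
\end{enumerate}
\end{enumerate}
\end{thm}

The deep parts of the theorem are (4) and (5a), and earlier work reaches them in two ways.

The first way goes through shellability. Petersen passes to the barycentric subdivision of $\Xi$, checks that it is a pseudomanifold, and transfers shellability to it, which requires extending a result of \cite{Bjorner} to infinite posets. He then invokes the theorem that a shellable pseudomanifold is a sphere or is contractible \cite[Theorem 1.5]{Bjorner2}. For finite $W$, the complex had appeared earlier as a special case of Hultman's complex of twisted involutions \cite[Section 5]{Hultman}, and Hultman invokes the version of that theorem for cell complexes \cite{Bjorner}. In both papers the sphere comes from a recognition theorem that goes back to Danaraj and Klee \cite{DK}, whose usual proof rests on the gluing theorems for piecewise linear balls.

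The second way applies to finite groups only. Here $\Xi$ is the quotient of the Coxeter complex of $W\times W$ by the diagonal subgroup (see Reiner \cite{Reiner} for such quotients), and one can use invariant theory. Kapranov and Schechtman \cite{KS} treat the symmetric group by means of symmetric polynomials. For other finite groups the corresponding tool is Chevalley's theorem; compare Lange \cite{Lange}.

We use neither. The cone over $\Xi$ is a union of orthants, one for each $w\in W$, and every coordinate of the orthant of $w$ is either a descent or an ascent of $w$. We let the descent coordinates fall and the ascent coordinates rise. Every point then arrives in the orthant of the identity and travels along a straight line from there on. If $W$ is infinite, the motion never runs into the apex of the cone, and this contracts $\Xi$. If $W$ is finite, the motion is reversible. Extending the final straight line back to time zero then identifies the cone with $\R^{2n}$.

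This flow is the contribution of the note. Recognizing a space by means of a flow is of course an old idea, familiar from Reeb's theorem \cite[\S4]{Milnor} and used in combinatorics by Galashin, Karp, and Lam \cite{GKL}. Labeling an orbit by its eventual free motion is borrowed from scattering theory. For parts (1), (2), (3), and (5b) we condense the arguments of \cite{Bjorner2,Hultman,Petersen}, and we give them in full. Apart from point-set topology, we assume only the textbook facts listed at the start of Section \ref{sec:defn}.

Section \ref{sec:defn} defines $\Xi$ and proves parts (1) and (2). Section \ref{sec:topology} proves parts (3), (4), and (5a), and Section \ref{sec:faces} proves part (5b).

\section{The complex $\Xi$}\label{sec:defn}

Write $e$ for the identity of $W$ and $\ell$ for the length function. We take $n\geq1$; in rank zero $\Xi$ has only the empty face and the theorem is trivial. Multiplying by a generator changes length by $\pm1$, and $W_J\cap S=J$. We also use the following facts \cite[Sections 1.4 and 2.3]{BjB}.
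\begin{itemize}
\item[(A)] From any word in $S$ that is not reduced, two letters can be deleted without changing the product.
\item[(B)] If $W$ is finite, it has an involution $w_0$ such that $w_0Sw_0=S$ and $\ell(ww_0)=\ell(w_0)-\ell(w)$ for all $w$.
\item[(C)] If some $w$ satisfies $\ell(sw)<\ell(w)$ for all $s\in S$, then $W$ is finite.
\end{itemize}

As in \cite{Hultman}, it pays to handle the two sides together. Let $E$ be the disjoint union of a left copy and a right copy of $S$, and call its $2n$ elements \emph{colors}. Put $c\cdot w=sw$ if $c$ is the left copy of $s$, and $c\cdot w=ws$ if $c$ is the right copy. The \emph{descents} and \emph{ascents} of $w$ are the elements of
\[
 \Des(w)=\{c\in E:\ell(c\cdot w)<\ell(w)\}\quad\mbox{and}\quad \Asc(w)=E-\Des(w).
\]
Thus $\Des(w)$ has $\des_L(w)$ left colors and $\des_R(w)$ right colors, and it is empty only for $w=e$. The \emph{two-sided weak order} $\leq_{LR}$ is generated by the relations $c\cdot w<_{LR}w$ for $c\in\Des(w)$.

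If $K\subseteq E$ consists of the left copy of $I$ and the right copy of $J$, put $C_K(w)=W_IwW_J$. The \emph{two-sided Coxeter complex} is the set of \emph{faces}
\[
 \Xi=\{(K,C_K(w)):K\subseteq E,\ w\in W\},
\]
where $(K,C)\leq(K',C')$ means that $K\supseteq K'$ and $C\supseteq C'$. Call $u\in C$ a \emph{bottom} of the face $(K,C)$ if $K\subseteq\Asc(u)$, and a \emph{top} if $K\subseteq\Des(u)$. A shortest element of $C$ is a bottom, and a longest element is a top.

The next lemma is classical, and so is its proof by deletion; see \cite[Section 2.3]{AB}.

\begin{lem}\label{lem:bottom}
Every face $(K,C)$ has exactly one bottom $u$, and $u\leq_{LR}v$ for all $v\in C$. If $W$ is finite, every face also has exactly one top.
\end{lem}

\begin{proof}
Let $u$ be a shortest element of $C$, spelled as a reduced word. Given $v\in C$, write $v=aub$, where $a$ is a word in $I$, $b$ is a word in $J$, and the total number of letters is as small as possible. If the word $aub$ is not reduced, delete two letters by (A) to get $v=a'u'b'$. Then $u'\in C$, so neither letter came from $u$, and this contradicts the choice of $a$ and $b$. Hence $aub$ is reduced. Building it outward from $u$, one letter at a time, shows that $u\leq_{LR}v$. If $v\neq u$, the last letter added is a descent of $v$ in $K$, so $v$ is not a bottom.

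If $W$ is finite, the map $v\mapsto vw_0$ takes $C$ bijectively to $W_I\,uw_0\,W_{w_0Jw_0}$. It sends $sv$ to $s(vw_0)$ and $vs$ to $(vw_0)(w_0sw_0)$, and by (B) it reverses comparisons of length. So it matches the tops of one face with the bottoms of another.
\end{proof}

In \cite{Petersen} a face is recorded as the triple $(I,u,J)$, with $u$ its bottom. By Lemma \ref{lem:bottom}, this is the same poset.

\subsection{$\Xi$ is boolean and balanced}

The least element of $\Xi$ is $(E,W)$. For each $K'\subseteq E$ the sets $C_{K'}(v)$ partition $W$. Hence the faces below $(K,C_K(w))$ are just the pairs $(K',C_{K'}(w))$, one for each $K'\supseteq K$. Sending such a face to $E-K'$ is an isomorphism from this lower interval to the lattice of subsets of $E-K$. This is what it means for $\Xi$ to be a \emph{boolean complex}. The face $(K,C)$ has dimension $|E-K|-1$, so $\dim\Xi=2n-1$.

Give a vertex $(E-\{c\},C)$ the color $c$. There are $2n$ colors, and no face has two vertices of the same color, so $\Xi$ is \emph{balanced}. Part (1) of Theorem \ref{thm:main} follows.

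\subsection{$\Xi$ contains $\Sigma$}

Put $F_w=(\emptyset,\{w\})$. We have $(K,C)\leq F_w$ exactly when $w\in C$, so the $F_w$ are the facets.

The faces for which $K$ has no left colors form an upper order ideal, that is, a \emph{relative subcomplex}. The map $(K,C)\mapsto C$ takes this ideal onto $\Sigma$ and preserves order. It is an isomorphism, because $wW_J\supseteq w'W_{J'}$ implies $W_J\supseteq W_{J'}$ and hence $J\supseteq J'$. This proves part (2).

\section{Topology}\label{sec:topology}

We first prove part (3). The proofs of (4) and (5a) that follow do not depend on it.

\subsection{$\Xi$ is shellable}

A total order on the facets is a \emph{shelling} if each facet after the first meets the union of its predecessors in a nonempty union of faces of codimension one.

\begin{prp}\label{prp:shelling}
Order the facets by a linear extension of $\leq_{LR}$. A face $(K,C)$ of $F_w$ lies in an earlier facet if and only if $K$ meets $\Des(w)$.
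\end{prp}

\begin{proof}
If $c\in K\cap\Des(w)$, the face lies in the earlier facet $F_{c\cdot w}$. If there is no such $c$, then $w$ is the bottom of the face, and by Lemma \ref{lem:bottom} it precedes every other element of $C$.
\end{proof}

So $F_e$ comes first, and any other $F_w$ meets its predecessors in the union of the codimension one faces $(\{c\},\{w,c\cdot w\})$ with $c\in\Des(w)$. Listing $W$ by increasing length gives one such order. This proves part (3).

\subsection{A flow on the cone over $\Xi$}

Let $Q=[0,\infty)^E$, and for $p\in Q$ let $K(p)=\{c\in E:p_c=0\}$. Give $W$ the discrete topology and form the quotient space
\[
 X=(W\times Q)/\!\sim,\qquad\mbox{where } (w,p)\sim(v,p)\mbox{ for } v\in C_{K(p)}(w).
\]
(This is the usual way of gluing chambers; compare \cite[Chapter 5]{Davis}.) The class $z=[w,p]$ has \emph{coordinates} $p$, and its \emph{carrier} is the face $(K(p),C_{K(p)}(w))$. Put $\|z\|=\sum_c p_c$, and $\lambda z=[w,\lambda p]$ for $\lambda\geq0$.

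The closed subspace $\|z\|=1$ consists of one simplex for each facet, glued color to color along common faces. It is therefore the geometric realization $|\Xi|$. The only point with $\|z\|=0$ is the \emph{apex} $o$, whose carrier is $(E,W)$.

For $w\in W$, define $d_w\in\R^E$ by
\[
 (d_w)_c=\begin{cases}-1&\mbox{if } c\in\Des(w),\\ +1&\mbox{if } c\in\Asc(w).\end{cases}
\]
In particular $d_e=\one$, the all-ones vector. A \emph{segment} with \emph{label} $w$ is a path
\[
 t\mapsto[w,p+td_w],\qquad 0\leq t\leq T,
\]
where $T>0$ and the coordinates stay in $Q$. A \emph{trajectory} is a path made by concatenating finitely many segments.

The vector $p+td_w$ lies in $Q$ for small $t>0$ exactly when $K(p)\subseteq\Asc(w)$, and $p-td_w$ does so exactly when $K(p)\subseteq\Des(w)$. In other words:

\begin{obs}\label{obs:segment}
A segment with label $w$ can start at $z$ if and only if $w$ is the bottom of the carrier of $z$. It can end at $z$ if and only if $w$ is a top of the carrier of $z$.
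\end{obs}

Thus Lemma \ref{lem:bottom} says that there is exactly one way out of each point and, for finite $W$, exactly one way in.

\begin{prp}\label{prp:flow}
For each $z\in X$ and $t>0$, exactly one trajectory of duration $t$ starts at $z$. Call its endpoint $\phi_t(z)$, and put $\phi_0(z)=z$.
\begin{enumerate}
\item[(a)] For each $z$ there is a vector $\Phi(z)\in\R^E$ such that
\[
 \phi_t(z)=[e,\Phi(z)+t\one]\quad\mbox{for all large } t.
\]
\item[(b)] If $W$ is finite, each $\phi_t\colon X\to X$ is a bijection.
\item[(c)] The map $(z,t)\mapsto\phi_t(z)$ is continuous.
\end{enumerate}
\end{prp}

\begin{proof}
By Observation \ref{obs:segment}, a trajectory can leave $z$ only with label $w$, the bottom of the carrier. It must keep this label until a coordinate in $\Des(w)$ reaches zero. At that moment $w$ is not the bottom of the new carrier, and the trajectory must continue with the new bottom, which is shorter than $w$. Every element other than $e$ has a descent, so after at most $\ell(w)$ changes the label is $e$. From then on the point moves forever with velocity $\one$. This gives existence, uniqueness, and (a).

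If $W$ is finite, run the same argument backward in time, with tops in place of bottoms. Again the label is forced at each step. Each change now makes it longer, so there are only finitely many changes. Hence exactly one trajectory of duration $t$ ends at any given point, which is (b).

For (c), recall that the product of a quotient map with the identity of a locally compact space, here $[0,\infty)$, is a quotient map. So it suffices to show that each $g_w(p,t)=\phi_t([w,p])$ is continuous on $Q\times[0,\infty)$. We use induction on $\ell(w)$. Let $\tau$ be the least of the numbers $t$ and $p_c$, $c\in\Des(w)$. Following the trajectory for time $\tau$, we find
\[
 g_w(p,t)=\begin{cases}
 [w,p+td_w]&\mbox{if }\tau=t,\\
 g_{c\cdot w}(p+\tau d_w,\,t-\tau)&\mbox{if }\tau=p_c\mbox{ with } c\in\Des(w).
 \end{cases}
\]
Indeed, in the second case coordinate $c$ of $p+\tau d_w$ is zero, so $[w,p+\tau d_w]=[c\cdot w,p+\tau d_w]$. The cases cover the domain by finitely many closed sets, and by induction $g_w$ is continuous on each of them. (For $w=e$ only the first case occurs.)
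\end{proof}

\subsection{Consequences of the flow}

The following two corollaries are parts (4) and (5a) of Theorem \ref{thm:main}.

\begin{cor}\label{cor:contractible}
If $W$ is infinite, then $|\Xi|$ is contracted to a point by
\[
 H(z,t)=\frac{\phi_t((1-t)z)}{\|\phi_t((1-t)z)\|},\qquad z\in|\Xi|,\quad 0\leq t\leq1.
\]
\end{cor}

\begin{proof}
By (C), the face $(E,W)$ has no top, so no trajectory ends at $o$. The denominator therefore never vanishes, and $H$ is continuous. We have $H(z,0)=z$, while $H(z,1)$ does not depend on $z$.
\end{proof}

\begin{cor}\label{cor:sphere}
If $W$ is finite, then $z\mapsto\Phi(z)/|\Phi(z)|$ is a homeomorphism from $|\Xi|$ onto the Euclidean unit sphere of $\R^E$.
\end{cor}

\begin{proof}
Since each $\phi_t$ is a bijection, so is $\Phi\colon X\to\R^E$. Indeed, if $\Phi(z)=\Phi(z')$, then $\phi_t(z)=\phi_t(z')$ for large $t$, and so $z=z'$. Given $q\in\R^E$, choose $t>0$ with $q+t\one\in Q$; then $\Phi$ sends $\phi_t^{-1}([e,q+t\one])$ to $q$.

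Next, the set $U=\{[e,p]:K(p)=\emptyset\}$ is open in $X$. By Proposition \ref{prp:flow}, the sets $\phi_t^{-1}(U)$ are open and cover $X$. On $\phi_t^{-1}(U)$ we get $\Phi(z)$ by subtracting $t\one$ from the coordinates of $\phi_t(z)$. Hence $\Phi$ is continuous.

Finally, scaling both space and time by $\lambda>0$ takes trajectories to trajectories, so $\Phi(\lambda z)=\lambda\Phi(z)$. Thus $\Phi(o)=0$, and $\Phi$ matches the rays from $o$ bijectively with the rays from $0$. The map in the statement is therefore a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
\end{proof}

\begin{example}
For $W=A_1=\{e,s\}$, the space $X$ consists of two quadrants glued along their boundaries. Here
\[
 \Phi([e,p])=p\quad\mbox{and}\quad\Phi([s,p])=p-2\min(p_1,p_2)\one.
\]
So $\Phi$ leaves one quadrant in place and spreads the other over the remaining three quarters of the plane.
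\end{example}

\begin{example}
For $W=A_2$, list the two left coordinates first. The trajectory of $z=[s_1s_2,(1,0,0,3)]$ is as follows.
\[
\begin{array}{c|c|c|c}
 t&\mbox{coordinates}&\mbox{next label } w&d_w\\ \hline
 0&(1,0,0,3)&s_1s_2&(-1,1,1,-1)\\
 1&(0,1,1,2)&s_2&(1,-1,1,-1)\\
 2&(1,0,2,1)&e&(1,1,1,1)
\end{array}
\]
Hence $\Phi(z)=(1,0,2,1)-2\cdot\one=(-1,-2,0,-1)$.
\end{example}

\begin{rem}
If we keep only the right colors, then $X$ becomes the cone over $\Sigma$. The same two proofs then recover the topology of the ordinary Coxeter complex, without the reflection representation.
\end{rem}

\section{Counting faces for finite $W$}\label{sec:faces}

Let $W$ be finite, and take a variable $x_c$ for each color. The polynomial $f(\mathbf{x})=\sum_{(K,C)\in\Xi}\prod_{c\notin K}x_c$ counts faces by the colors of their vertices. The corresponding $h$-polynomial is obtained by substituting $x_c/(1-x_c)$ for each $x_c$ and multiplying by $\prod_{c\in E}(1-x_c)$:
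\[
 h(\mathbf{x})=\sum_{(K,C)\in\Xi}\ \prod_{c\notin K}x_c\prod_{c\in K}(1-x_c).
\]
Sort the faces by their bottoms, as Lemma \ref{lem:bottom} allows. Those with bottom $w$ correspond to the subsets $K\subseteq\Asc(w)$, so
\[
 h(\mathbf{x})=\sum_{w\in W}\ \prod_{c\in\Des(w)}x_c\prod_{c\in\Asc(w)}\bigl(x_c+(1-x_c)\bigr)
 =\sum_{w\in W}\ \prod_{c\in\Des(w)}x_c.
\]
By definition, $h(\Xi;x,y)$ is the result of setting the left variables equal to $x$ and the right variables equal to $y$. This gives part (5b) and completes the proof of Theorem \ref{thm:main}.

\end{document}
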